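\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Independent arithmetic progressions and small cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that for every $\varepsilon>0$ there is a $k$ such that, for all large $n$, some graph on $[n]$ has an edge inside every $k$-term arithmetic progression but no clique of order $(\log n)^{1/2+\varepsilon}$. This breaks the barrier of $\log n$ met by random graphs and by all translation-invariant graphs, and gives a superexponential lower bound in the Ramsey theorem for independent progressions of Gunderson, Leader, Pr\"omel and R\"odl. We also give an application to counting independent progressions.
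\end{abstract}

Ramsey's theorem \cite{Ra} says that every large graph has a clique of order $r$ or an independent set of order $k$. Van der Waerden's theorem \cite{vdW} says that every $r$-coloring of $[n]=\{1,\ldots,n\}$ has a monochromatic $k$-term arithmetic progression once $n$ is large. Gunderson, Leader, Pr\"omel and R\"odl \cite{GLPR} proved a common generalization: there is a least integer $g(r,k)$ such that every graph on $[n]$ with $n\geq g(r,k)$ contains a clique of order $r$ or an {\it independent} $k$-term progression, meaning one that spans no edge. The Tur\'an-type companion of this theorem is by now well understood. Conlon, Fox and Sudakov \cite{CFS} showed that a graph on $[n]$ with no independent $k$-term progression has $\Omega(n^2/(k^2\log k))$ edges, and Geneson \cite{Ge} showed that the logarithm is needed in their application to rainbow progressions. Here we take up the Ramsey-type problem, with $k$ fixed and $r$ large.

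There are two natural ways to bound $g(r,k)$ from below. Complete multipartite graphs show that $g(r+1,k)$ is at least the $r$-color van der Waerden number, but this is now known to be only quasipolynomial in $r$ \cite{OAI1}. Randomness does better. If, for each three-term progression $x<y<z$, we add one of the edges $xy$ and $yz$ at random, then a union bound shows that the clique number is $O(\log n)$. Thus $g(r,k)$ is at least exponential in $r$, and we know of no better bound in the literature. No graph in which adjacency depends only on the difference can improve on it (Proposition~\ref{prop:cayley}), so one might expect exponential growth to be the truth. Our main result shows that it is not: for every $\varepsilon>0$ and every sufficiently large fixed $k$,
\[g(r,k)\geq \exp(r^{2-\varepsilon})\]
for all large $r$. We do not determine the order of $g(r,k)$. The upper bound given at the end of the note is triply exponential in $r$, and our construction says nothing about small values of $k$.

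The proof needs two lemmas. All logarithms are natural unless a base is shown. The first lemma is a variant of the bounds for cliques in random Cayley graphs due to Green \cite{Gr} and to Conlon, Fox, Pham and Yepremyan \cite{CFPY}. The ideas of coupling $c$ with $2c$ and of encoding a set by a few of its differences come from the latter paper. We use the Pl\"unnecke--Ruzsa inequality (see \cite[Section 6.5]{TV}): if $A$ is a finite set of integers with $|A-A|\leq K|A|$, then $|uA-vA|\leq K^{u+v}|A|$, where $uA$ is the $u$-fold sumset.

\begin{lemma}\label{lem:diff}
For every sufficiently large $N$, there is a set $S$ of positive integers with the following properties.
\begin{enumerate}
\item[(i)] For every positive integer $c$, at least one of $c$, $2c$ and $4c$ is in $S$.
\item[(ii)] If $A\subseteq[N]$ and all positive elements of $A-A$ are in $S$, then $|A|\leq\log N(\log\log N)^2$.
\end{enumerate}
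\end{lemma}

\begin{proof}
Partition the positive integers into the pairs $\{c,2c\}$ in which the exponent of $2$ in $c$ is even. Form $S$ by choosing one element from each pair, uniformly and independently. Every set $\{c,2c,4c\}$ contains one of the pairs, so it meets both $S$ and its complement. In particular, (i) holds.

Let $r=\lceil\log N(\log\log N)^2\rceil$. Call an $r$-element set $A\subseteq[N]$ {\it bad} if all of its positive differences are in $S$, and write $|A-A|=Kr$. We first note that a bad set has $K\geq r^{1/8}$. Indeed, the map $(a,a',a'')\mapsto(a'-2a,a''-4a)$ takes at most $K^3r\cdot K^5r$ values on $A^3$. If $K^8<r$, then two distinct triples have the same image, and their difference is $(c,2c,4c)$ for some $c\neq0$. This would put all of $|c|$, $2|c|$ and $4|c|$ in $S$.

Next, we count the $r$-element sets with a given value of $K$. Starting from a single element of $A$, we grow a subset $B$ of $A$ in steps. If $B\neq A$, then, by averaging, there is a shift $h\in A-A$ with
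\[|(B+h)\cap(A\setminus B)|\geq\frac{|B||A\setminus B|}{Kr},\]
and we add the elements of this intersection to $B$. While $|B|\leq r/2$, each step multiplies $|B|$ by at least $1+1/(2K)$. After that, each step multiplies $|A\setminus B|$ by at most $1-1/(2K)$. Hence, we reach $B=A$ within $\min(r,5K\log r)$ steps. The set $A$ is determined by the first element, the list of shifts and, for each later element, the indices of the earlier element and the shift which produce it. There are therefore at most $N(2N)^{5K\log r}r^{2r}$ such sets.

The positive differences of $A$ meet at least $(Kr-1)/4\geq Kr/5$ of our pairs, so $A$ is bad with probability at most $2^{-Kr/5}$. Since $\log r\log N=o(r)$ and we may assume that $K\geq r^{1/8}$, the expected number of bad sets with a given $K$ is at most
\[N(2N)^{5K\log r}r^{2r}2^{-Kr/5}\leq2^{-r/10}.\]
There are at most $r^2$ possible values of $K$, so some choice of $S$ has no bad set.
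\end{proof}

The second lemma gives a random function on a torus which is often constant near a given point, but behaves independently near distant points. It is the ball-carving procedure used for random partitions of metric spaces (see, for example, \cite{CKR}). For $u\in\mathbb{T}^m=(\mathbb{R}/\mathbb{Z})^m$, let $\|u\|$ be the largest distance from a coordinate of $u$ to an integer. Distances and (closed) balls in $\mathbb{T}^m$ refer to this metric.

\begin{lemma}\label{lem:carve}
Let $0<\sigma\leq1/4$ and $\delta=\sigma/(4m)$. There are a random function $f:\mathbb{T}^m\to\{-1,1\}$ and events $E(u,\nu)$, for $u\in\mathbb{T}^m$ and $\nu\in\{-1,1\}$, with the following properties.
\begin{enumerate}
\item[(i)] The event $E(u,\nu)$ has probability at least $1/4$ and implies that $f(v)=\nu$ whenever $\|v-u\|\leq\delta$.
\item[(ii)] The events $E(u_1,\nu_1),\ldots,E(u_t,\nu_t)$ are mutually independent if $\|u_i-u_j\|>3\sigma$ for all $i\neq j$.
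\end{enumerate}
\end{lemma}

\begin{proof}
Choose an infinite sequence of independent uniform points of $\mathbb{T}^m$, and give each an independent uniform sign. The sequence is almost surely dense. Let $f(v)$ be the sign of the first point within distance $\sigma$ of $v$. Let $E(u,\nu)$ be the event that the first point within distance $\sigma+\delta$ of $u$ is in fact within distance $\sigma-\delta$ of $u$ and has sign $\nu$. On this event, that point determines $f(v)$ for every $v$ with $\|v-u\|\leq\delta$. The probability of the event is
\[\frac12\left(\frac{\sigma-\delta}{\sigma+\delta}\right)^m\geq\frac12\left(1-\frac{2m\delta}{\sigma}\right)=\frac14.\]
In (ii), the balls of radius $\sigma+\delta$ around the $u_i$ are disjoint. If we condition on which ball, if any, contains each point of the sequence, then the first points in the different balls are independent and uniform in their balls, with independent uniform signs. This gives (ii).
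\end{proof}

We also use two classical results. The first is the canonical van der Waerden theorem of Erd\H{o}s and Graham \cite{EG}. It says that for every $\ell$ there is an integer $H(\ell)\geq\ell$ such that every coloring of an $H(\ell)$-term progression, with any number of colors, has an $\ell$-term subprogression which is monochromatic or rainbow (all colors distinct). The second is Rankin's extension \cite{Ran} of Behrend's construction \cite{Be}. It implies that, for every $\gamma>0$, if $\ell$ is large in terms of $\gamma$ and $n$ is large in terms of $\ell$, then $[n]$ has a subset of size at least $n\exp(-(\log n)^{\gamma/2})$ with no $\ell$-term progression. Covering $[n]$ with random translates of this set gives a coloring of $[n]$ with at most $\exp((\log n)^\gamma)$ colors and no monochromatic $\ell$-term progression.

Our construction follows Behrend in viewing an integer as a vector with $D\approx\sqrt{\log n}$ coordinates, each of size about $e^D$. Along a progression which does not wrap around in any coordinate, the squared length is a quadratic polynomial, and Lemma~\ref{lem:diff} supplies an edge while creating cliques of order only about $D$. The progressions with large steps are handled by random edges, which also create cliques of order about $D$. One would expect these two clique numbers to multiply, returning us to $\log n$. The main point is that they can be made essentially to add, by letting the random edges depend on Rankin's coloring. Combining squared lengths on a torus with randomness has a precedent in the lower bounds for van der Waerden numbers in \cite{Gr2} and \cite{OAI2}.

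\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a positive integer $k$ such that, for all sufficiently large $n$, there is a graph on $[n]$ with no independent $k$-term arithmetic progression and with clique number at most $(\log n)^{1/2+\varepsilon}$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1/2$. Let $\eta=\varepsilon/4$, let $\ell\geq10$ be a sufficiently large constant in terms of $\eta$, and put $h=H(H(\ell))$ and $k=2h$. Throughout, $n$ is sufficiently large in terms of these constants. Set
\[D=\lceil\sqrt{\log n}\,\rceil,\qquad M=\lceil e^D\rceil,\qquad\rho=\frac1{4D},\qquad\tau=\frac1{D^3},\qquad b=\lfloor D^\eta\rfloor.\]
Choose distinct primes $p_1,\ldots,p_D$ in $(M,2M]$, noting that their product exceeds $n$. Define a homomorphism $\theta:\mathbb{Z}\to\mathbb{T}^D$ by $\theta(x)=(x/p_1,\ldots,x/p_D)$.

For any $x$, each coordinate of $\theta(x)$ is at distance less than $1/(2D+2)$ from at most one of the $D+1$ points $s/(D+1)$ with $0\leq s\leq D$. We may therefore choose $s=s(x)$ so that every coordinate is at distance at least $1/(2D+2)$ from $s/(D+1)$. Let $z_i(x)$ be the integer congruent to $x$ modulo $p_i$ for which
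\[\frac{s(x)}{D+1}\leq\frac{z_i(x)}{p_i}<\frac{s(x)}{D+1}+1.\]
Since $\rho<1/(2D+2)$, we have
\begin{equation}\label{eq:lift}
z_i(y)=z_i(x)+e\quad\text{if $s(x)=s(y)$, $y-x\equiv e\pmod{p_i}$ and $|e|\leq\rho p_i$.}
\end{equation}
Put
\[F(x)=\sum_{i=1}^Dz_i(x)^2\qquad\text{and}\qquad\xi(x)=\left(s(x),\left\lfloor\frac{D^8F(x)}{M^2}\right\rfloor\right).\]
Then $0\leq F(x)<16DM^2\leq M^3$, and $\xi$ takes at most $16D^9(D+1)\leq D^{11}$ values. We need four further objects.
\begin{itemize}
\item A set $S$ given by Lemma~\ref{lem:diff} with $N=M^3$.

\item A coloring $\chi$ of $[n]$ with at most $\exp(D^\eta)$ colors and no monochromatic $\ell$-term progression. This exists by Rankin's theorem, with $\gamma=\eta/2$.

\item A graph $\Gamma$ on $Q=D^{11}$ vertices, including all the values of $\xi$, with no independent set of order $\ell$ and with clique number at most $b$. To find it, make each pair a non-edge independently with probability $Q^{-2/(\ell-1)}$. The expected number of independent sets of order $\ell$ is at most $1/\ell!$, and with high probability the clique number is at most $4Q^{2/(\ell-1)}\log Q$. This is at most $b$, since we may assume that $22/(\ell-1)<\eta$.

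\item For each color $c$ of $\chi$, an independent copy $f_c$ of the random function from Lemma~\ref{lem:carve}, with $m=2D$ and $\sigma=\rho/12$. We write $E_c(u,\nu)$ for the associated events. Here $\delta=1/(384D^2)\geq4\tau$.
\end{itemize}
From now on, $S$, $\chi$ and $\Gamma$ are fixed and only the functions $f_c$ are random. We define a graph $G$ on $[n]$ by joining $x<y$, with difference $d=y-x$, if at least one of the following holds.
\begin{enumerate}
\item[(a)] $\|\theta(d)\|>\rho$, and either $f_{\chi(y)}(\theta(y),\theta(d))=1$ or $f_{\chi(x)}(\theta(x),\theta(d))=-1$.
\item[(b)] $\xi(x)$ and $\xi(y)$ are adjacent in $\Gamma$.
\item[(c)] $\|\theta(d)\|\leq\tau$, $\xi(x)=\xi(y)$, $\chi(x)\neq\chi(y)$ and $|F(x)-F(y)|\in S$.
\end{enumerate}

We first show that, whatever the functions $f_c$ are, every $k$-term progression in $[n]$ spans an edge. Let $x$ be its first term and $d$ its difference. Suppose that $\|\theta(jd)\|>\rho$ for some $1\leq j<h$, and put $y=x+jd$ and $z=x+2jd$. These are terms of the progression. If $f_{\chi(y)}(\theta(y),\theta(jd))=1$, then $xy$ is an edge of type (a). Otherwise, $yz$ is an edge of type (a).

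We may therefore assume that $\|\theta(jd)\|\leq\rho$ for all $1\leq j<h$. Among the first $h$ terms, there is an $H(\ell)$-term subprogression which is monochromatic or rainbow under $\chi$, and by the choice of $\chi$ it must be rainbow. Inside it, there is an $\ell$-term subprogression which is monochromatic or rainbow under $\xi$. If this is rainbow, then two of its $\ell$ colors are adjacent in $\Gamma$, giving an edge of type (b).

In the remaining case, we have terms $y_j=y_0+jd'$ for $0\leq j\leq9$ on which $\xi$ is constant and $\chi$ is injective, with $0<d'<n$ and $\|\theta(d')\|\leq\rho$. Let $e_i$ be the residue of $d'$ modulo $p_i$ of least absolute value. The $e_i$ are not all zero, since $d'<p_1\cdots p_D$. Applying (\ref{eq:lift}) to consecutive terms gives $z_i(y_j)=z_i(y_0)+je_i$. Hence,
\[F(y_j)=\alpha j^2+\beta j+F(y_0),\]
where $\alpha=\sum_ie_i^2>0$ and $\beta$ is an integer. As $\xi$ is constant on the $y_j$,
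\[2\alpha=F(y_0)-2F(y_1)+F(y_2)<2M^2/D^8.\]
It follows that $\|\theta(d')\|<D^{-4}$, so that $\|\theta(y_j-y_{j'})\|\leq\tau$ for all $j$ and $j'$. Choose $t\in\{4,5\}$ with $2\alpha t+\beta\neq0$. For $u\in\{1,2,4\}$, we have
\begin{equation}\label{eq:sym}
|F(y_{t+u})-F(y_{t-u})|=u\cdot2|2\alpha t+\beta|.
\end{equation}
By Lemma~\ref{lem:diff}(i), one of these three numbers is in $S$, and the corresponding pair is an edge of type (c). Thus $G$ has no independent $k$-term progression.

We now turn to cliques. Let $X$ be a clique in $G$. For $x,y\in X$, write $x\approx y$ if $\xi(x)=\xi(y)$ and $\|\theta(x-y)\|\leq\tau$. If $x$ and $y$ are distinct elements of $X$ with $\xi(x)=\xi(y)$ and $\|\theta(x-y)\|\leq\rho$, then the edge $xy$ can only be of type (c), so $x\approx y$. Since $2\tau\leq\rho$, it follows that $\approx$ is an equivalence relation on $X$. We call its classes {\it clusters}.

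All edges inside a cluster are of type (c). Therefore, $\chi$ and $F$ are injective on each cluster, and Lemma~\ref{lem:diff}(ii), applied to the values of $F+1$, shows that each cluster has at most $a_0=D\log^3D$ elements. Edges between different clusters are never of type (c). Hence, if the $\xi$-values of two different clusters are not adjacent in $\Gamma$, which includes the case where they are equal, then every edge between them is of type (a).

Fix an integer $1\leq a\leq a_0$ and put $w=\lceil D^{1+5\eta}/a\rceil$. We will show that it is very unlikely that any clique has $w$ clusters of size at least $a$. Define a {\it configuration} to consist of
\begin{itemize}
\item a point $u_i\in\mathbb{T}^D$ whose coordinates are multiples of $\tau$, and a vertex $\xi_i$ of $\Gamma$, for each $i\in[w]$,
\item a color $\chi_{ij}$ of $\chi$ for each $(i,j)\in[w]\times[a]$, and
\item a linear order $\prec$ on $[w]\times[a]$,
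\end{itemize}
subject to two conditions:
\begin{enumerate}
\item[(C1)] for each $i$, the colors $\chi_{i1},\ldots,\chi_{ia}$ are distinct;
\item[(C2)] if $i\neq i'$ and $\xi_i$ and $\xi_{i'}$ are not adjacent in $\Gamma$, then $\|u_i-u_{i'}\|>\rho/2$.
\end{enumerate}
Note that $aw\leq D^3$, so the number of configurations is at most
\begin{equation}\label{eq:count}
\left(D^{3D}D^{11}\right)^w\exp(awD^\eta)\,(aw)!\leq\exp\left(4wD\log D+2awD^\eta\right).
\end{equation}
The important feature of this bound is that a position in $\mathbb{T}^D$ is recorded only once for each $i$, rather than once for each pair $(i,j)$.

A {\it test} of a configuration is a choice of $j\in[a]$ together with an unordered pair $\{i,i'\}\subseteq[w]$ of distinct indices such that $\xi_i$ and $\xi_{i'}$ are not adjacent in $\Gamma$. Naming the indices so that $(i,j)\prec(i',j)$, we say that the test {\it succeeds} if both of the events
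\begin{equation}\label{eq:test}
E_{\chi_{i'j}}\big((u_{i'},u_{i'}-u_i),-1\big)\qquad\text{and}\qquad E_{\chi_{ij}}\big((u_i,u_{i'}-u_i),1\big)
\end{equation}
occur.

Suppose that some clique has $w$ clusters of size at least $a$. Choose distinct elements $x_{i1},\ldots,x_{ia}$ from the $i$th cluster. Let $u_i$ be a point whose coordinates are multiples of $\tau$ with $\|u_i-\theta(x_{i1})\|\leq\tau$. Put $\xi_i=\xi(x_{i1})$ and $\chi_{ij}=\chi(x_{ij})$, and let $\prec$ be the order of the integers $x_{ij}$. Condition (C1) holds because $\chi$ is injective on clusters. Condition (C2) holds because an edge $x_{i1}x_{i'1}$ of type (a) has $\|\theta(x_{i1}-x_{i'1})\|>\rho$, and $2\tau\leq\rho/2$. We thus obtain a configuration.

No test of this configuration succeeds. Indeed, consider a test as in (\ref{eq:test}), and put $x=x_{ij}$ and $y=x_{i'j}$, so that $x<y$ and $xy$ is an edge of type (a). The points $\theta(x)$ and $\theta(y)$ are within $2\tau$ of $u_i$ and $u_{i'}$, respectively, and $\theta(y-x)$ is within $4\tau\leq\delta$ of $u_{i'}-u_i$. If the test succeeded, then Lemma~\ref{lem:carve}(i) would give
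\[f_{\chi(y)}(\theta(y),\theta(y-x))=-1\qquad\text{and}\qquad f_{\chi(x)}(\theta(x),\theta(y-x))=1,\]
contrary to (a).

It remains to bound the probability that no test of a fixed configuration succeeds. The graph on $[w]$ in which $i$ and $i'$ are joined when $\xi_i$ and $\xi_{i'}$ are adjacent in $\Gamma$ has clique number at most $b$. Since $w\geq2b$, Tur\'an's theorem \cite{Tu} shows that it has at least $w^2/(2b)-w/2\geq w^2/(4b)$ non-edges. So there are at least $aw^2/(4b)$ tests. Moreover, by (C2), the indices $i$ for which $u_i$ lies in a given ball of radius $3\sigma=\rho/4$ form a clique in this graph, so there are at most $b$ of them.

Say that two events $E_c(u,\nu)$ and $E_{c'}(u',\nu')$ {\it clash} if $c=c'$ and $\|u-u'\|\leq3\sigma$. By (C2), the two events of a single test do not clash. Each event in (\ref{eq:test}) has color $\chi_{pj}$ and is located at a point $(u_p,\pm(u_q-u_p))$, where $\{p,q\}=\{i,i'\}$. Suppose that such an event is to clash with a given event $E_c((u,v),\nu)$. Then there are at most $b$ choices for $p$, since $\|u_p-u\|\leq3\sigma$. Given $p$, there is at most one choice for $j$, by (C1). There are at most $2b$ choices for $q$, since $u_q$ is within $3\sigma$ of $u_p+v$ or $u_p-v$. It follows that, for any given test, at most $4b^2$ tests, including the test itself, have an event which clashes with one of its two events.

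We may therefore greedily select at least $aw^2/(16b^3)$ tests such that no two of their events clash. By Lemma~\ref{lem:carve} and the independence of the functions $f_c$, all of these events are mutually independent, and each selected test succeeds with probability at least $1/16$. Hence, the probability that no test succeeds is at most $e^{-\Lambda}$, where
\[\Lambda=\frac{aw^2}{256D^{3\eta}}.\]
Since $aw\geq D^{1+5\eta}$ and $w\geq D^{5\eta}/\log^3D$, we have $\Lambda\geq2D$ and
\[\frac{4wD\log D+2awD^\eta}{\Lambda}\leq\frac{1024\log D}{D^{2\eta}}+\frac{512\log^3D}{D^\eta}\leq\frac12.\]
By (\ref{eq:count}) and a union bound, the probability that some clique has $w$ clusters of size at least $a$ is at most $e^{-\Lambda/2}\leq e^{-D}$.

Summing over $a\leq a_0$, we see that the functions $f_c$ can be chosen so that, for every clique $X$ and every $a\leq a_0$, at most $D^{1+5\eta}/a$ clusters of $X$ have size at least $a$. Then
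\[|X|\leq\sum_{a\leq a_0}\frac{D^{1+5\eta}}{a}\leq D^{1+6\eta}\leq(\log n)^{1/2+\varepsilon},\]
as required.
\end{proof}

The lower bound announced at the beginning follows at once.

\begin{corollary}\label{cor:g}
For every $\varepsilon>0$, there is a $k_0$ such that, for all $k\geq k_0$ and all sufficiently large $r$,
\[g(r,k)\geq\exp(r^{2-\varepsilon}).\]
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1$. Apply Theorem~\ref{thm:main} with $\varepsilon/4$ in place of $\varepsilon$ and with $n=\lceil\exp(r^{2-\varepsilon})\rceil$, and let $k_0$ be the length it provides. As $(2-\varepsilon)(1/2+\varepsilon/4)<1$, the resulting graph has no clique of order $r$ when $r$ is large. It also has no independent progression with $k_0$ or more terms.
\end{proof}

A graph on $[n]$ is a {\it distance graph} if whether $x$ and $y$ are adjacent depends only on $|x-y|$. Since the family of arithmetic progressions is invariant under translation, these graphs are the natural candidates for extremal examples. The following standard application of Ramsey's theorem shows that they cannot achieve the bound in Theorem~\ref{thm:main}.

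\begin{proposition}\label{prop:cayley}
For every $k\geq2$, there is a $c>0$ such that, for $n$ sufficiently large, every distance graph on $[n]$ with no independent $k$-term progression has a clique of order at least $c\log n$.
\end{proposition}

\begin{proof}
For positive integers $x<y\leq n/k$, the $k$-term progression with first term $1$ and difference $y-x$ spans an edge. Hence, there is some $j<k$ such that all pairs at distance $j(y-x)$ are adjacent. Color the pair $xy$ with one such $j$. By the multicolor form of the Erd\H{o}s--Szekeres bound \cite{ES}, there is a set $A$ of order at least $c\log n$ whose pairs all have the same color $j$. Then $\{jx:x\in A\}$ is a clique in the distance graph.
\end{proof}

Ramsey's theorem has a counting version. In a graph with no clique of order $r$, every set of $r^{k-1}$ vertices contains an independent set of order $k$ \cite{ES}. By averaging, if the graph is large, then a proportion at least $r^{-k^2}$ of all $k$-element sets are independent. Our construction shows that, among arithmetic progressions, the proportion can be smaller than any exponential in $-r$, however large the graph is.

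\begin{corollary}
For every $\varepsilon>0$, there is a $k$ such that, for all sufficiently large $r$ and all $N$, some graph on $[N]$ with no clique of order $r$ has at most $\exp(-r^{2-\varepsilon})N^2$ independent $k$-term progressions.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1$. Choose a prime $n$ between $\exp(r^{2-\varepsilon})$ and $3\exp(r^{2-\varepsilon})$. As in the proof of Corollary~\ref{cor:g}, there are a constant $k_0$ and a graph $G$ on $[n]$ with no clique of order $r$ and no independent $k_0$-term progression. Join two elements of $[N]$ if their residues modulo $n$, taken in $[n]$, are adjacent in $G$. This graph has no clique of order $r$.

Let $k=4k_0^2$ and consider a $k$-term progression whose difference $d$ is not divisible by $n$. By Dirichlet's approximation theorem, there is a positive integer $q\leq2k_0$ such that $qd\equiv e\pmod n$ for some $e$ with $|e|\leq n/(2k_0)$. As $n$ is a prime larger than $2k_0$, we have $e\neq0$. The residues of the terms in positions $0,q,\ldots,(2k_0-1)q$ advance by $e$ at each step and wrap around at most once. So $k_0$ of them form a progression in $[n]$, which spans an edge. Thus every independent $k$-term progression has difference divisible by $n$, and there are at most $N^2/n$ of these.
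\end{proof}

We finish with an upper bound, for comparison. The deduction from a density theorem is routine, and the strength of the bound is due to the recent theorem of OpenAI \cite{OAI1}. This says that, for each $k\geq3$, there are positive constants $c$, $C_0$ and $\gamma$ such that every subset of $[N]$ with no $k$-term progression has at most $C_0N\exp(-c(\log N)^\gamma)$ elements.

\begin{proposition}
For every $k\geq3$, there is a constant $C$ such that
\[g(r,k)\leq\left\lceil\exp\left(2^{C^r}\right)\right\rceil.\]
\end{proposition}

\begin{proof}
By the theorem just quoted and the averaging argument of Varnavides \cite{Va}, there is a constant $C\geq2$ with the following property. If $t\geq2$ and $n\geq\exp(t^C)$, then every $A\subseteq[n]$ with $|A|\geq e^{-t}n$ contains at least $k^2\exp(-t^C)n^2$ progressions of length $k$. Suppose that $G$ is a graph on $[n]$ in which none of these is independent. Each pair lies in fewer than $k^2$ of them, so $A$ spans at least $\exp(-t^C)n^2$ edges, and some vertex of $A$ has at least $\exp(-t^C)n$ neighbors in $A$. Start with $A=[n]$ and $t=2$, and repeatedly replace $A$ by this set of neighbors and $t$ by $t^C$. If $n\geq\exp(2^{C^r})$, then we can do this $r$ times, and the chosen vertices form a clique.
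\end{proof}

It remains open whether $g(r,k)\leq\exp(r^{O_k(1)})$, even for $k=3$. The exponent $2$ appears to be the limit of our method. Iterating Behrend's step would produce polynomials of degree four, for which we have no substitute for (\ref{eq:sym}).

\end{document}
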